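\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,bm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E_1}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\bo}{\bar\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

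\title[Optimal Orbital Stability of First Laplacian Eigenstates]{Optimal Orbital Stability and Drift of First Laplacian Eigenstates for the Euler Equation on a Flat 2-Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
First Laplacian eigenstates on a flat 2-torus are known to be stable modulo translations under the incompressible Euler dynamics. We determine their modulus of stability, up to multiplicative constants, among evolutions that preserve the energy and the distribution of the vorticity. The result covers every torus, every first eigenstate and every $L^p$ norm with $1<p<\infty$. In $L^2$ the modulus is one of seven explicit functions, with exponents $1$, $4/5$, $2/3$, $6/11$ and $1/2$, two of them carrying a logarithmic factor. We show that the exponent $4/5$, which belongs to shear flows, is attained by smooth Euler solutions. We also show that every first eigenstate other than a shear flow is a $C^\infty$ limit of traveling waves with zero mean velocity and nonzero speed. Such a state is therefore Lyapunov unstable if translations are not factored out.
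\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Euler equation on a flat 2-torus}

Let $\Lambda\subset\R^2$ be a lattice and $\T=\R^2/\Lambda$. We write $\av f$ for the mean of $f$ over $\T$. The norms $\|\cdot\|_p$ and the distances $\dist_p$ refer to the normalized measure. Let $\G f$ be the mean-zero solution of $-\Delta u=f-\av f$. The vorticity of an ideal fluid with zero mean velocity obeys
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\G\omega\cdot\nabla\omega=0,\qquad \av\omega=0,\qquad\nabla^\perp=(\partial_2,-\partial_1).
\end{equation}
Smooth solutions are global. They conserve the energy $E(\omega)=\frac12\av{\omega\G\omega}$ and the distribution function of $\omega$. As in \cite{W}, we work with all evolutions that respect these two laws.

\begin{definition}
Let $1<p<\infty$. A continuous curve $\zeta:\R\to L^p(\T)$ of mean-zero functions is \emph{$L^p$-admissible} if, for all $t$, the function $\zeta(t)$ is equimeasurable with $\zeta(0)$ and has the same energy.
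\end{definition}

\subsection{First eigenstates}

Let $\lambda_1$ be the least positive eigenvalue of $-\Delta$, and $\EE$ its eigenspace. By \cite[Section 2.1]{W}, $\dim\EE=2n$ with $n\in\{1,2,3\}$, and $n=3$ only on hexagonal tori. The elements of $\EE$ are the steady states
\[
\bo=\sum_{j=1}^nA_j\cos(\theta_j+\alpha_j),\qquad A_j\ge0,\quad\theta_j=\bm k_j\cdot\bm x,
\]
where $\pm\bm k_j$ are the shortest nonzero vectors of $2\pi\Lambda^*$ and $\Lambda^*$ is the dual lattice. For $n=3$ we choose the signs so that $\theta_1+\theta_2+\theta_3=0$, and we put $\alpha=\alpha_1+\alpha_2+\alpha_3$. For $n=2$ we put $A_3=\alpha=0$. If $n\ge2$, a vector $a\bm k_1+b\bm k_2$ with $|a|,|b|\le\frac12$ is shorter than $\bm k_1$. Hence $(\bm k_1,\bm k_2)$ is a basis of $2\pi\Lambda^*$, and $(\theta_1,\theta_2)$ identifies $\T$ with $(\R/2\pi\mathbb Z)^2$.

Fix $\bo\in\EE\setminus\{0\}$ and let $\OO$ be the set of its translates. We call $\bo$ a \emph{shear} if only one amplitude is nonzero. Otherwise we label the modes so that $A_1A_2>0$, and so that $A_1=A_2$ whenever two amplitudes coincide. There are three kinds of degeneracy:
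\begin{itemize}
\item[(S)] $n\ge2$ and $\bo$ is a shear.
\item[(R)] $\bo$ is not a shear and $A_1=A_2$. We then set $\beta=A_3|\sin\alpha|/A_1$.
\item[(C)] $n=3$, $\bo$ is not a shear, and $A_3\sin\alpha=0$. We then let $\gamma$ be the largest of the numbers $A_2A_3$, $A_1A_3$, $A_1A_2$ divided by the sum of the other two, with $\gamma=\infty$ if $A_3=0$.
\end{itemize}
They are subdivided in the following table. In each row, $m$ is the inverse of the rate near $0$, up to constants.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
\text{case}&\text{condition}&\text{rate}&m(d)\\\hline
\text{(S)}&&\ep^{4/5}&d^{5/4}\\
\text{(R1)}&\beta<1&\ep^{2/3}|\log\ep|^{1/3}&d^{3/2}|\log d|^{-1/2}\\
\text{(R2)}&\beta=1,\ A_3\ne A_1&\ep^{6/11}&d^{11/6}\\
\text{(R3)}&\beta=1,\ A_3=A_1&\ep^{1/2}|\log\ep|^{-1/4}&d^2|\log d|^{1/2}\\
\text{(R4)}&\beta>1&\ep^{1/2}&d^2\\
\text{(C1)}&\gamma<1&\ep^{2/3}&d^{3/2}\\
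\text{(C2)}&\gamma=1&\ep^{6/11}&d^{11/6}\\
\text{(C3)}&\gamma>1&\ep^{1/2}&d^2
\end{array}
\]
Two rows apply at once only when (R1) and (C) both hold. For small $\ep>0$, let $\sigma(\ep)$ be the largest rate that applies to $\bo$, and let $\sigma(\ep)=\ep$ if no row applies.

\subsection{Main theorems}

The \emph{modulus of orbital stability} of $\bo$ is
\[
\Sigma_p(\delta)=\sup\left\{\dist_p(\zeta(t),\OO)\ \middle|\ t\in\R,\ \zeta\text{ is $L^p$-admissible},\ \|\zeta(0)-\bo\|_p\le\delta\right\}.
\]
The main theorem of Wang \cite{W} states that $\Sigma_p(\delta)\to0$ as $\delta\to0$. We find the exact order of this convergence. Throughout, the constants $c,C>0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\Lambda$, $\bo$ and $p$.

\begin{theorem}\label{thm1}
For every flat torus, every $\bo\in\EE\setminus\{0\}$ and all small $\delta>0$,
\[
\Sigma_p(\delta)\asymp
\begin{cases}
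\sigma(\delta^{p/2}),&1<p\le2,\\
\sigma(\delta)+\delta^{2/p},&2\le p<\infty.
\end{cases}
\]
\end{theorem}

The upper bound applies in particular to all smooth solutions of \eqref{euler}. The lower bound is realized by admissible curves, which need not solve \eqref{euler}. For shears, however, the loss of Lipschitz stability does occur in the Euler dynamics.

\begin{theorem}\label{thm2}
In case {\rm(S)}, for every small $\ep>0$ there are a smooth solution $\omega$ of \eqref{euler} and a time $|t|\le C\ep^{-2/5}$ such that
\[
\|\omega(0)-\bo\|_2\le\ep,\qquad\dist_2(\omega(t),\OO)\ge c\,\ep^{4/5}.
\]
\end{theorem}

The last theorem shows that the translations cannot be dispensed with.

\begin{theorem}\label{thm3}
Suppose that $\bo\in\EE\setminus\{0\}$ is not a shear. There are smooth mean-zero functions $\omega_i\to\bo$ in $C^\infty(\T)$ and vectors $\bm c_i\neq\bm 0$ such that $\omega_i(\bm x-\bm c_it)$ solves \eqref{euler}. Moreover,
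\[
\liminf_{i\to\infty}\ \sup_{t>0}\|\omega_i(\cdot-\bm c_it)-\bo\|_1>0.
\]
Thus $\bo$ is Lyapunov unstable in every $L^p$, even under $C^\infty$-small perturbations.
\end{theorem}

\begin{remark}
Two questions remain open. We do not decide whether a shear is Lyapunov stable without translations. Nor do we know whether solutions of \eqref{euler} attain the non-Lipschitz rates of Theorem \ref{thm1} outside the setting of Theorem \ref{thm2}.
\end{remark}

\subsection{Comments and outline of the proof}

Wirosoetisno and Shepherd \cite{WS} proposed separating first eigenstates by higher Casimirs. Orbital stability in $L^p$, without a rate, was proved by Wang and Zuo \cite{WZ} on rectangular and square tori and by Wang \cite{W} on all tori. Both papers use the compactness method of Burton \cite{B}.

The rates we know of in the literature concern $p=2$. On the square torus, Elgindi \cite{E} obtained the bound $\ep^{1/2}$ for shears and for $A_1=A_2$, and the bound $\ep$ otherwise. He asked whether $\ep^{1/2}$ is sharp. It is not: Theorem \ref{thm1} gives $\ep^{4/5}$ and $\ep^{2/3}|\log\ep|^{1/3}$ in these two cases. Wang, Wang and Zhu \cite{WWZ} extended the quantitative theory to all tori. On the hexagonal torus they obtained the exponents $1,\frac12,\frac13,\frac14,\frac16$, and asked whether these are optimal. By Theorem \ref{thm1}, the optimal exponent is never below $\frac12$. For example, their $\ep^{1/4}$ for shears becomes $\ep^{4/5}$, and their $\ep^{1/6}$ for $\cos\theta_1+\cos\theta_2+\cos\theta_3$ becomes $\ep^{2/3}|\log\ep|^{1/3}$. The stability of an individual eigenstate is posed as an open problem in both \cite{E} and \cite{W}. Theorem \ref{thm3} settles it for all states except shears.

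The proof of Theorem \ref{thm1} has three steps.
\begin{itemize}
\item[(1)] \emph{Reduction to the degenerate directions.} We compare vorticity distributions in the quadratic Wasserstein distance $W$. The moments of orders $2,3,4,6$ from \cite{W}, combined into symmetric functions as in \cite{WWZ}, control all directions in $\EE$ linearly, apart from the translations and an explicit subspace $N$.
\item[(2)] \emph{The size of $W$ along $N$.} A fixed smooth Casimir varies only to second order along $N$. The distribution itself varies faster if the perturbation splits a critical level of $\bo$, and the type of the critical point decides by how much. This is the main step. A link between weaker stability and changes of streamline topology was suggested by Drivas, as reported in \cite{E}.
\item[(3)] \emph{Passage to admissible curves.} A truncation gives the upper bound. For the lower bound we build curves of rearrangements of $\bo$ with constant energy.
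\end{itemize}

Section \ref{sec2} contains step (1), and Section \ref{sec3} contains steps (2) and (3). Theorems \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec4} and \ref{sec5}. The critical points are computed in the appendix.

\section{Preliminaries}\label{sec2}

\subsection{The energy-enstrophy defect}

Let $\Pi$ be the orthogonal projection onto $\EE$. An expansion in eigenfunctions gives
\begin{equation}\label{Q}
\QQ(f):=\av{f^2}-2\lambda_1E(f)\asymp\|f-\Pi f\|_2^2,\qquad f\in L^2(\T).
\end{equation}

\subsection{Distance between distributions}

For a function $f$ on $\T$, let $\mu_f$ be its law, $D_f(s)=\mu_f((-\infty,s])$ its distribution function, and $f^*$ its increasing rearrangement on $(0,1)$. Put
\[
W(f,g)=\|f^*-g^*\|_{L^2(0,1)}.
\]
This is the Wasserstein distance $W_2(\mu_f,\mu_g)$. Rearrangement is a contraction in every $L^p$, so $W(f,g)\le\|f-g\|_2$. We use the following inequality of Peyre \cite{P} for compactly supported probability measures on $\R$:
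\begin{equation}\label{peyre}
W_2(\mu,\nu)\le2\sup\left\{\int F\dd(\mu-\nu)\ \middle|\ F\in C^\infty(\R),\ \|F'\|_{L^2(\nu)}\le1\right\}.
\end{equation}

\subsection{Degenerate directions}

After a translation, either $\bo=A_1\cos\theta_1$, or $\bo$ is not a shear and
\[
\bo=\sum_jA_j\cos\vartheta_j,\qquad(\vartheta_1,\vartheta_2,\vartheta_3)=(\theta_1,\theta_2,\theta_3+\alpha).
\]
For a shear, let $N$ be the span of the $\cos\theta_j$ and $\sin\theta_j$ with $2\le j\le n$. Otherwise let $N=N_R\oplus N_C$, with the following summands.
\begin{itemize}
\item In case (R), $N_R$ consists of the functions $\sum t_j\cos\vartheta_j$ with $\sum t_j=0$, where $t_3=0$ unless $A_3=A_1$. If (R) fails, $N_R=0$.
\item In case (C), $N_C=\R\sin\theta_3$. If (C) fails, $N_C=0$.
\end{itemize}
The space $N$ is spanned by functions that are odd under a measure-preserving involution fixing $\bo$. The involutions are $\theta_2\mapsto\theta_2+\pi$ in case (S), $\vartheta_i\leftrightarrow\vartheta_j$ in case (R), and $\theta\mapsto-\theta$ in case (C). Therefore
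\begin{equation}\label{orth}
\av{F(\bo)v}=0\qquad\text{for all }v\in N,\ F\in C(\R).
\end{equation}

\begin{lemma}\label{lemred}
Let $f\in\EE$ be close to $\OO$, and put $W=W(f,\bo)$. Then some translate of $f$ equals $\bo+v+O(W)$, where $v\in N$ and $\|v\|_2^2\lesssim W$.
\end{lemma}

\begin{proof}
Write $f=\re\sum z_je^{\ii\theta_j}$, with $z_j=0$ for $j>n$. Let $e_1,e_2,e_3$ be the elementary symmetric functions of the numbers $|z_j|^2$, and let $P=\re(z_1z_2z_3)$. As in \cite{W,WWZ}, expanding the powers gives
\begin{equation}\label{mom}
\begin{aligned}
\av{f^2}&=\tfrac12e_1,&\av{f^4}&=\tfrac38(e_1^2+2e_2),\\
\av{f^3}&=\tfrac32P,&\av{f^6}&=\tfrac5{16}(e_1^3+6e_1e_2+3e_3+18P^2).
\end{aligned}
\end{equation}
Call a quantity \emph{controlled} if it differs by $O(W)$ from its value at $\bo$. The moments are controlled, hence so are $e_1,e_2,e_3,P$. So is $|z_j|^2$ whenever $A_j^2$ is a simple root of $\prod_i(X-A_i^2)$.

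If $\bo$ is a shear, translate $f$ so that $z_1>0$. Then $z_1$ and $|z_2|^2+|z_3|^2$ are controlled, which is the claim. If $\bo$ is not a shear, translate $f$ so that $z_1,z_2>0$. Then $f$ is close to $\bo$, and there are two cases.

Suppose that the three amplitudes are not all equal. Then $|z_3|^2$ is controlled. In turn, so are
\[
z_1^2+z_2^2,\quad z_1z_2,\quad z_1+z_2,\quad(z_1-z_2)^2,\quad\re z_3=\frac P{z_1z_2},\quad(\im z_3)^2.
\]
Thus $z_1-z_2$ is controlled unless $A_1=A_2$, and $\im z_3$ is controlled unless $A_3\sin\alpha=0$. In the exceptional cases their squares are $O(W)$, and they give the components of $v$.

Suppose that $A_1=A_2=A_3$. Write $|z_j|=B+t_j$ with $\sum t_j=0$, and let $\alpha'=\arg z_3$. Since
\[
\sum_{i<j}(|z_i|^2-|z_j|^2)^2=2(e_1^2-3e_2)=O(W),
\]
we have $|t|^2\lesssim W$. The identity $e_1=3B^2+|t|^2$ shows that $B$ is controlled, and $\cos\alpha'=P/\sqrt{e_3}$ is controlled too. Hence $\alpha'-\alpha=O(W)$ if $\sin\alpha\ne0$, and $(\alpha'-\alpha)^2\lesssim W$ otherwise. Taylor expansion of $f$ in $\alpha'-\alpha$ completes the proof.
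\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

For $v\in N$ we write $f_t=\bo+tv$. The parameter $d>0$ is always small.

\subsection{Local structure}

Consider an open set carrying a vector field $Y$, viewed as a derivation, such that $\varrho:=Y\bo\ge0$. We call it a \emph{chart of order $q\in[0,\frac12]$} for $v$ if, on $\{\varrho>0\}$, the field $Y$ is smooth and
\begin{equation}\label{chart}
|Y|+|\dv Y|\lesssim1,\qquad|Y\varrho|\lesssim\varrho,\qquad|v|+|Yv|+|Y^2v|\lesssim\varrho^q.
\end{equation}
A point is \emph{tame} for $v$ if it lies in a chart of order $\frac12$. Taking $Y=\nabla\bo$, we see that regular points of $\bo$ are tame, and so are nondegenerate critical points at which $v$ vanishes.

The remaining critical points will have the following form. In local coordinates $(x,y)$ with constant Jacobian,
\[
\pm(\bo-s_0)=g+\cdots,\qquad v=v_0+\cdots.
\]
Here $s_0$ is the critical value, $g$ has weight $1$, $v_0$ has weight $q$, and the dots stand for terms of higher weight. There are three types.
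\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c|c|c}
\text{type}&g&\text{weights of }x,y&v_0&q&\kappa&Y\\\hline
\text{Morse}&x^2\pm y^2&\frac12,\frac12&\text{constant}&0&1&x\partial_x\pm y\partial_y\\
\text{cusp}&x^2\pm y^4&\frac12,\frac14&\text{multiple of }y&\frac14&\frac34&x\partial_x\pm y\partial_y\\
\text{monkey}&x^3-3xy^2&\frac13,\frac13&\text{linear}&\frac13&\frac23&\nabla g/\sqrt{x^2+y^2}
\end{array}
\]
The point is an \emph{extremum} or a \emph{saddle} according as $g$ keeps or changes sign. The number $\kappa$ is the sum of the two weights.

We orient $Y$ so that $\varrho\ge0$. Then $\varrho$ is comparable to $x^2+y^2$, $x^2+y^4$ and $(x^2+y^2)^{3/2}$, respectively. Since $Y$ is invariant under the weighted dilations, a small neighborhood of the point is a chart of order $q$. In it,
\begin{equation}\label{area}
|\{\varrho\le R\}|\lesssim R^\kappa.
\end{equation}
Let $\dd\Gamma$ denote arc length on a level curve of $f_t$, divided by $|\T|\,|\nabla f_t|$. If $|t|\le cR^{1-q}$, then for every $s$,
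\begin{equation}\label{shell}
\int_{\{f_t=s,\ R\le\varrho\le2R\}}\dd\Gamma\lesssim R^{\kappa-1}.
\end{equation}
Indeed, dilate the shell to unit size. There $R^{-1}(f_t-s_0)$ is bounded in $C^2$, and its gradient is bounded below.

The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lemR}
Assume {\rm(R)}, and put $s_0=-A_3\cos\alpha$.
\begin{itemize}
\item[(i)] For $v=\cos\theta_1-\cos\theta_2$, all points are tame except for two Morse saddles in {\rm(R1)}, one cusp saddle in {\rm(R2)}, and one monkey saddle in {\rm(R3)}. In {\rm(R4)} there is no exception.
\item[(ii)] In {\rm(R1)--(R3)}, the level $\{\bo=s_0\}$ contains finitely many critical points, all saddles of the type named in {\rm(i)}. Let $v=v_R+v_C\in N$ satisfy $\|v\|_2=1$ and $\|v_R\|_2\ge\|v_C\|_2$. Then $v$ has the tabulated form at each of these points, and at one of them the coefficients of $v_0$ have size at least $c$.
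\end{itemize}
\end{lemma}

\begin{lemma}\label{lemC}
Assume {\rm(C)}. For $v=\sin\theta_3$, all points are tame except for two Morse extrema in {\rm(C1)} and one cusp extremum in {\rm(C2)}. In {\rm(C3)} there is no exception. These extrema are global. In {\rm(C1)} they have the same value, and $v$ has opposite nonzero values at them. In {\rm(C2)} we have $v_0\neq0$. The elements of $N_R$ vanish at these extrema, to second order in {\rm(C2)}.
\end{lemma}

\subsection{Upper bounds for $W$}

\begin{proposition}\label{propup}
Take $v=\cos\theta_2$ in case {\rm(S)}, $v=\cos\theta_1-\cos\theta_2$ in case {\rm(R)}, and $v=\sin\theta_3$ in case {\rm(C)}. Then $W(f_d,\bo)\lesssim m(d)$, with $m$ from the corresponding row.
\end{proposition}

\begin{proof}
Cover $\T$ by finitely many charts $U_j$ of orders $q_j$, using Lemmas \ref{lemR} and \ref{lemC}. In case (S) the whole torus is a chart of order $0$, with $Y=-\sin\theta_1\,\partial_{\theta_1}$, and \eqref{area} holds with $\kappa=\frac12$. Let $\{\phi_j\}$ be a subordinate partition of unity, and put
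\[
h_j=Ld^{1/(1-q_j)},\qquad b=\sum_j\bm 1_{U_j}(\varrho_j+h_j)^{2q_j-1}.
\]
We fix $L$ so large that $Y_jf_\tau\ge\varrho_j/2$ whenever $\varrho_j\ge h_j$ and $|\tau|\le d$.

\emph{Step 1: a second-difference estimate.} Since $v$ is odd under a symmetry of $\bo$, the functions $f_t$ and $f_{-t}$ have the same law $\mu_t$. For smooth $F$ and $0\le t\le d$,
\[
F(f_t)+F(f_{-t})-2F(\bo)=\int_{-t}^t\sgn(\tau)F'(f_\tau)v\dd\tau=\int_{-t}^t(t-|\tau|)F''(f_\tau)v^2\dd\tau.
\]
Work in one chart and drop the index. Let $\chi$ be a fixed smooth function of $\varrho/h$, equal to $0$ for $\varrho\le h$ and to $1$ for $\varrho\ge2h$. Multiply the left side by $\phi=\phi(1-\chi)+\phi\chi$.

With the factor $\phi(1-\chi)$ we use the first expression, noting that $|v|\lesssim h^q\lesssim d\,b$ on its support. With the factor $\phi\chi$ we use the second expression and integrate by parts:
\[
\av{\phi\chi F''(f_\tau)v^2}=-\av{F'(f_\tau)\dv Z},\qquad Z=\frac{\phi\chi v^2}{Yf_\tau}\,Y.
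\]
By \eqref{chart}, $|Y\chi|\lesssim1$ and $|Y^2f_\tau|\lesssim\varrho$ on $\{\varrho\ge h\}$. Hence $|\dv Z|\lesssim\varrho^{2q-1}\lesssim b$ there. Summing over the charts, we get
\[
\left|\int F\dd(\mu_t-\mu_0)\right|\lesssim d\int_{-d}^d\av{|F'(f_\tau)|\,b}\dd\tau\lesssim d^2B\,\|F'\|_{L^2(\nu)}\qquad(|t|\le d),
\]
where
\[
\nu=\frac1{2d}\int_{-d}^d\mu_\tau\dd\tau,\qquad B=\sup_{|\tau|\le d}\|\mathbf E[b\mid f_\tau]\|_2,
\]
and $\mathbf E[\,\cdot\mid f_\tau]$ is the conditional expectation. Averaging in $t$ gives the same bound for $\nu-\mu_0$, and hence for $\mu_d-\nu$. Two applications of \eqref{peyre} yield
\begin{equation}\label{WB}
W(f_d,\bo)\lesssim d^2B.
\end{equation}

\emph{Step 2: all cases except {\rm(R1)}.} We use $B\le\|b\|_2$. Charts of order $\frac12$ contribute $O(1)$ to $\|b\|_2^2$. By \eqref{area}, any other chart contributes at most $C\sum R^{4q+\kappa-2}$, where the sum is over dyadic $R$ with $h\lesssim R\lesssim1$. This sum is of order $d^{-3/2}$ for a shear, $d^{-1}$ for a Morse point, $d^{-1/3}$ for a cusp, and $|\log d|$ for a monkey saddle. Now \eqref{WB} gives the claim.

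\emph{Step 3: case {\rm(R1)}.} By the triangle inequality it suffices to treat the term $b_j$ of $b$ coming from one saddle. The Morse lemma with parameters provides coordinates, with uniformly bounded distortion, in which $f_\tau=s_\tau+XX'$. The critical point moves by $O(d)$, so $b_j\asymp(X^2+X'^2+d)^{-1}$ on $U_j$. We may take $U_j$ small compared with the domain of these coordinates.

At the value $s_\tau+r$, the density of $\mu_\tau$ is at least $c|\log|r||$. The image of the measure $b_j\dd\bm x$ under $f_\tau$ is supported where $|r|$ is small, and its density is at most
\[
C\int_0^\infty\frac{\dd X}{X(X^2+r^2X^{-2}+d)}\lesssim\frac{\log(2+d/|r|)}{d+|r|}.
\]
Splitting the next integral at $r=\sqrt d$, we find
\[
\|\mathbf E[b_j\mid f_\tau]\|_2^2\lesssim\int_0^{1/2}\frac{\log^2(2+d/r)}{(d+r)^2|\log r|}\dd r\lesssim\frac1{d|\log d|}.
\]
The claim again follows from \eqref{WB}.
\end{proof}

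\subsection{Lower bounds for $W$}

In this subsection $v\in N$ and $\|v\|_2=1$. All estimates are uniform in $v$.

\begin{proposition}\label{propext}
Assume {\rm(S)}, or assume {\rm(C1)} or {\rm(C2)} with $\|v_C\|_2\ge\|v_R\|_2$. Then $W(f_d,\bo)\gtrsim m(d)$, with $m$ from that row.
\end{proposition}

\begin{proof}
If $f_d$ lies at distance at least $h$ from the range of $\bo$ on a set of normalized measure $a$, then $W(f_d,\bo)^2\ge ah^2$.

In case (S), $v=\re\big((z_2+\bar z_3e^{\ii\theta_1})e^{\ii\theta_2}\big)$. On at least one of the circles $\theta_1=0$ and $\theta_1=\pi$, this is a sinusoid of amplitude at least $c$. So we may take $h\asymp d$ and $a\asymp d^{1/2}$.

In the other two cases we may assume that the extrema in Lemma \ref{lemC} are minima. In (C1), $v\le-c$ at one of them, and we may take $h\asymp a\asymp d$. In (C2), after changing the sign of $y$ if necessary, $v=-c'y+O(x^2+y^2)$ with $c'\ge c$. On the box $|x|\le\eta^2d^{2/3}$, $\eta d^{1/3}\le y\le2\eta d^{1/3}$, we have
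\[
f_d-\min\bo\le(C\eta^4-c\eta)d^{4/3}+Cd^{5/3}.
\]
Fixing $\eta$ small, we may take $h\asymp d^{4/3}$ and $a\asymp d$.
\end{proof}

\begin{proposition}\label{propsad}
Assume {\rm(R1)}, {\rm(R2)} or {\rm(R3)} with $\|v_R\|_2\ge\|v_C\|_2$. Then $W(f_d,\bo)\gtrsim m(d)$, with $m$ from that row.
\end{proposition}

\begin{proof}
We use Lemma \ref{lemR}(ii). Changing the signs of $\bo$ and $v$ if needed, we have $\bo-s_0=g+\cdots$ at each saddle on the level $s_0$. Extend the fields $Y$ to a neighborhood of this level so that $\varrho=Y\bo>0$ away from the saddles. Let $V_t(s)=\int_{\{f_t=s\}}v^2\dd\Gamma$.

\emph{Step 1.} We claim that there is $h_0>0$ such that
\begin{equation}\label{Vprime}
V_t'(s_0+h)\le-ch^{2q+\kappa-2}\qquad\text{for }0<h\le h_0,\ |t|\le ch^{1-q}.
\end{equation}
On $\{f_t=s_0+h\}$ we have $h\lesssim\varrho+|t|\varrho^q$. Hence $\varrho\gtrsim h$ and $Yf_t\ge\varrho/2$ there. So this level is regular, and the divergence theorem gives
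\[
V_t'(s_0+h)=\int_{\{f_t=s_0+h\}}\dv\left(\frac{v^2Y}{Yf_t}\right)\dd\Gamma.
\]
The integrand is $O(\varrho^{2q-1})$, and $2q+\kappa<2$. By \eqref{shell}, the region $\varrho\ge Mh$ contributes $O\big(1+(Mh)^{2q+\kappa-2}\big)$ for $M\ge1$.

In the region $\varrho\le Mh$, dilate by $h$. As $h\to0$ and $th^{q-1}\to0$, the functions $h^{-1}(f_t-s_0)$ and $h^{-q}v$ converge to $g$ and $v_0$ in $C^2$ on compact sets. Letting then $M\to\infty$, we see that $h^{2-2q-\kappa}V_t'(s_0+h)$ converges, uniformly in $v$, to a sum over the saddles of positive multiples of
\[
I=\int_{\{g=1\}}\dv\left(\frac{v_0^2Y}{Yg}\right)\frac{\dd\ell}{|\nabla g|},
\]
where $\dd\ell$ is arc length. For the monkey saddle, invariance under rotation by $2\pi/3$ allows us to replace $v_0^2$ by $\frac12|\nabla v_0|^2(x^2+y^2)$. In the three cases, direct computation gives
\[
\dv\frac Y{Yg}=-\frac{4g}{(Yg)^2},\qquad\dv\frac{y^2Y}{Yg}=-\frac{8y^2g}{(Yg)^2},\qquad\dv\frac{(x^2+y^2)Y}{Yg}=-\frac{2g}{3(x^2+y^2)^2}.
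\]
Thus $I\le0$ at every saddle, and $I\le-c$ at one of them. This proves \eqref{Vprime}.

\emph{Step 2.} By Taylor's formula and \eqref{orth},
\[
\av{F(f_d)-F(\bo)}=\int_0^d(d-t)\av{F''(f_t)v^2}\dd t.
\]
Take $F'$ supported in the interval of those $s=s_0+h$ with $Cd^{1/(1-q)}<h<h_0$, and integrate by parts in $s$. On this interval we obtain
\[
D_{\bo}(s)-D_{f_d}(s)=-\int_0^d(d-t)V_t'(s)\dd t\ge\Delta(h):=cd^2h^{2q+\kappa-2}.
\]
By \eqref{shell}, the density of $\mu_{\bo}$ on $[s-h/2,s]$ is at most $C\rho(h)$. Here $\rho(h)=|\log h|$ for Morse saddles, and $\rho(h)=h^{\kappa-1}$ otherwise. Note that $\Delta(h)\lesssim h\rho(h)$. Consequently,
\[
s-\bo^*(u)\gtrsim\Delta(h)/\rho(h)\qquad\text{for }u\le D_{\bo}(s)-\Delta(h)/2.
\]
Let $J(s)$ be the interval with endpoints $D_{f_d}(s)$ and $D_{\bo}(s)$. By Fubini's theorem,
\[
W(f_d,\bo)^2=2\int_\R\int_{J(s)}|s-\bo^*(u)|\dd u\dd s\gtrsim d^4\int_{Cd^{1/(1-q)}}^{h_0}\frac{h^{4q+2\kappa-4}}{\rho(h)}\dd h.
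\]
In the three cases the last integrand is $h^{-2}|\log h|^{-1}$, $h^{-5/4}$ and $h^{-1}$. The right side is therefore at least a constant times $d^3|\log d|^{-1}$, $d^{11/3}$ and $d^4|\log d|$, respectively.
\end{proof}

\subsection{The upper bound in Theorem \ref{thm1}}

\begin{proposition}\label{propfin}
If $f\in\EE$ is close to $\OO$, then $\dist_2(f,\OO)\lesssim\sigma(W(f,\bo))$.
\end{proposition}

\begin{proof}
Let $W=W(f,\bo)$. By Lemma \ref{lemred}, a translate of $f$ equals $\bo+dv+O(W)$ with $d^2\lesssim W$. Here either $d=0$, or $v\in N$ and $\|v\|_2=1$. It suffices to show that $d\lesssim\sigma(W)$. This is clear if $d=0$, or if (R4) or (C3) holds. Otherwise Proposition \ref{propext} or Proposition \ref{propsad} applies to $v$. For a row that applies to $\bo$, we get $m(d)\lesssim W(\bo+dv,\bo)\lesssim W$, as required.
\end{proof}

Let $\zeta$ be admissible with $\|\zeta(0)-\bo\|_p\le\delta$, and put $\ep=\delta^{\min\{1,p/2\}}$. Write $\zeta=\xi+e$, where $\xi$ is the truncation of $\zeta$ at the heights $\pm(\|\bo\|_\infty+1)$. The laws of $\xi(t)$ and $e(t)$ do not depend on $t$. Where $e(0)\ne0$, we have $|\zeta(0)-\bo|\ge\max\{1,|e(0)|\}$. Also $|\xi(0)-\bo|\le\min\{C,|\zeta(0)-\bo|\}$ everywhere. Therefore
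\[
\|e(t)\|_p\le\delta\le\ep,\qquad\|e(t)\|_1\le\delta^p\le\ep^2,\qquad\|\xi(0)-\bo\|_2\lesssim\ep.
\]
Since $\G$ is bounded from $L^p$ to $L^\infty$,
\[
|E(\zeta)-E(\xi)|\lesssim\|e\|_1+\|e\|_p^2\lesssim\ep^2.
\]
Hence $\QQ(\xi(t))=\QQ(\xi(0))+O(\ep^2)$, and \eqref{Q} gives $\|\xi(t)-\Pi\xi(t)\|_2\lesssim\ep$. It follows that
\[
W(\Pi\xi(t),\bo)\le\|\Pi\xi(t)-\xi(t)\|_2+W(\xi(0),\bo)\lesssim\ep.
\]
The curve $\Pi\xi(t)$ is continuous and starts near $\bo$. By Proposition \ref{propfin} and a continuity argument, $\dist_2(\Pi\xi(t),\OO)\lesssim\sigma(\ep)$ for all $t$. Finally, $\xi-\Pi\xi$ is uniformly bounded, so $\|\xi-\Pi\xi\|_p\lesssim\ep^{\min\{1,2/p\}}$. As all norms on $\EE$ are equivalent,
\[
\dist_p(\zeta(t),\OO)\lesssim\delta+\ep^{\min\{1,2/p\}}+\sigma(\ep).
\]
This is the upper bound.

\subsection{The lower bound in Theorem \ref{thm1}}

Fix a small $\ep>0$. We construct a continuous arc of rearrangements of $\bo$ on which $\QQ=\ep^2$. The energy is constant along such an arc. Hence any subarc, run in either direction and extended by constants, is an admissible curve.

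\emph{Step 1: an arc with $\QQ\le\ep^2$.} Choose a smooth divergence-free field $X$ with $X\cdot\nabla\bo\notin\EE$. Any such field with small support and $X\cdot\nabla\bo\not\equiv0$ will do, because the elements of $\EE$ are analytic. Let $\Phi_r$ be its flow, and put $\eta_r=\bo\circ\Phi_r$ for $r\le0$. Then $\QQ(\eta_r)\asymp r^2$. Let $r_0\asymp\ep$ be the least positive number with $\QQ(\eta_{-r_0})=\ep^2$.

If no row applies to $\bo$, set $d=0$. Otherwise set $d=c\sigma(\ep)$, and take $v$ from Proposition \ref{propup} for the row with the largest rate. For $0\le r\le d$ put
\[
\eta_r=\bo^*\circ D_{f_r}\circ f_r.
\]
The level sets of $f_r$ are null. So $\eta_r$ is a continuous rearrangement of $\bo$, it depends continuously on $r$, and $\eta_0=\bo$. Moreover,
\[
\|\eta_r-f_r\|_\infty\lesssim r,\qquad\|\eta_r-f_r\|_2=W(f_r,\bo)\lesssim m(r).
\]
If $c$ is small, then \eqref{Q} gives $\QQ(\eta_r)\le\ep^2$ on all of $[-r_0,d]$.

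\emph{Step 2: correction of the energy.} Let $\bm x_+$ and $\bm x_-$ be a maximum point and a minimum point of $\bo$. Let $T_a$ exchange, by translation, the discs of area $a$ centered at $\bm x_\pm$, and fix all other points. Put $\psi=\G(\eta_r\circ T_a)$. Then $|\T|\,\partial_aE(\eta_r\circ T_a)$ is the average over the circle $|\bm y|=\sqrt{a/\pi}$ of
\[
\big(\eta_r(\bm x_-+\bm y)-\eta_r(\bm x_++\bm y)\big)\big(\psi(\bm x_++\bm y)-\psi(\bm x_-+\bm y)\big).
\]
For small $a$ and $\ep$, this is close to $-(\max\bo-\min\bo)^2/\lambda_1$. Hence $\partial_a\QQ(\eta_r\circ T_a)\asymp1$. So there is a unique $a(r)\in[0,C\ep^2]$ with $\QQ(\eta_r\circ T_{a(r)})=\ep^2$, and it is continuous in $r$. The required arc is $\zeta_r=\eta_r\circ T_{a(r)}$.

\emph{Step 3: three points of the arc.} First, $\zeta_{-r_0}=\bo\circ\Phi_{-r_0}$. Taylor expansion gives
\[
\|\zeta_{-r_0}-\bo\|_p\lesssim\ep,\qquad\dist_p(\zeta_{-r_0},\OO)\ge\dist_1(\zeta_{-r_0},\EE)\gtrsim\ep.
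\]
Second, $\zeta_0=\bo\circ T_a$ with $a\asymp\ep^2$. This function is close to $\min\bo$ on a disc of radius comparable to $\ep$, and close to $\max\bo$ on the surrounding annulus of twice the radius. The elements of $\OO$ are uniformly Lipschitz, so
\[
\|\zeta_0-\bo\|_p\asymp\dist_p(\zeta_0,\OO)\asymp\ep^{2/p}.
\]
Third, suppose that $d>0$. Then $\|\zeta_d-f_d\|_1\lesssim\ep=o(d)$. Also $\dist_1(f_d,\OO)\gtrsim d$, because an amplitude or the translation invariant $\im(z_1z_2z_3)$ has changed by at least $cd$. Hence $\dist_p(\zeta_d,\OO)\gtrsim\sigma(\ep)$.

For $p\le2$, start at $\zeta_0$ with $\ep=c\delta^{p/2}$. For $p\ge2$, start at $\zeta_{-r_0}$ with $\ep=c\delta$. In both cases an admissible curve visits all three points. This gives the lower bound and proves Theorem \ref{thm1}.\qed

\section{Growth near a shear}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Use the coordinates $(x,y)=(\theta_1,\theta_2)$, and put $\{f,g\}=f_xg_y-f_yg_x$ and $\K=\lambda_1\G$. After rescaling the amplitude and the time, $\bo=\cos x$ and the equation reads $\partial_t\omega+\{\K\omega,\omega\}=0$.

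Fix an even, nonnegative, nonzero $\phi\in C_c^\infty((-1,1))$. For small $\ell>0$, take
\[
\omega(0)=\cos x+\ell^2\phi(x/\ell)\cos y,\qquad\|\omega(0)-\bo\|_2\asymp\ell^{5/2}.
\]
The solution remains even under $(x,y)\mapsto(-x,-y)$. We can therefore write
\[
\omega=A(t)\cos x+v+w,\qquad v\in N,\quad w\perp\EE.
\]
By \eqref{Q}, $\|w\|_2\lesssim\ell^{5/2}$. Let $M=\max_{0\le t\le1/\ell}\|v(t)\|_2$. Since $\dist_2(\omega,\OO)\ge\|v\|_2$, it suffices to prove that $M\gtrsim\ell^2$. We may assume that $M\le\ell^2$. Conservation of $\av{\omega^2}$ then gives $|A-1|\lesssim\ell^4$ on $[0,1/\ell]$.

Let $L\ge1$, to be chosen. Let $\chi$ be a fixed even cutoff function of $(\sin x)/(L\ell)$, with values in $[0,1]$. We take it equal to $1$ for $|\sin x|\le L\ell$ and to $0$ for $|\sin x|\ge2L\ell$. With $\tau=1/\ell-t$, define
\[
H=\frac{1-\chi e^{\ii\tau\sin x}}{\sin x}\,e^{-\ii y}.
\]
This smooth function satisfies
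\[
\partial_tH=\ii\chi e^{\ii\tau\sin x}e^{-\ii y},\qquad\partial_tH+\{\cos x,H\}=\ii e^{-\ii y}.
\]
For $0\le t\le1/\ell$ we have $\|\partial_tH\|_1\le C_L\ell$ and $|\nabla H|\le C_L(\ell+|\sin x|)^{-2}$. In particular, $\|\nabla H\|_2\le C_L\ell^{-3/2}$ and $\|\nabla H\|_3\le C_L\ell^{-5/3}$.

Since $\K$ is the identity on $\EE$,
\[
\{\K\omega,\omega\}=\{\Pi\omega,w-\K w\}+\{\K w,w\}.
\]
Both $w$ and $\K w$ are orthogonal to $e^{-\ii y}$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\av{\omega H}=\av{(v+\K w)\partial_tH}+\av{(w-\K w)\{(A-1)\cos x+v,H\}}+\av{w\{\K w,H\}}.
\]
Using $\|\K w\|_\infty+\|\nabla\K w\|_6\lesssim\|w\|_2$, we bound the right side by
\[
C_L\left((M+\ell^{5/2})\ell+\ell^{5/2}(M+\ell^4)\ell^{-3/2}+\ell^5\ell^{-5/3}\right)\le C_L(M\ell+\ell^{10/3}).
\]
So $\av{\omega H}$ changes by at most $C_L(M+\ell^{7/3})$ on $[0,1/\ell]$.

At $t=0$,
\[
|\im\av{\omega H}|=\frac{\ell^2}{4\pi}\int\phi(x/\ell)\,\frac{\sin(\ell^{-1}\sin x)}{\sin x}\dd x\ge c\ell^2.
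\]
At $t=1/\ell$ we have $H=h(x)e^{-\ii y}$, where $h=(1-\chi)/\sin x$ is odd and $|h\sin x|\le1$. This gives $|\av{vH}|\le CM$. Also $|\av{wH}|\le C\ell^{5/2}(L\ell)^{-1/2}$. Here $c$ and $C$ do not depend on $L$. Altogether,
\[
c\ell^2\le CL^{-1/2}\ell^2+C_L(M+\ell^{7/3}).
\]
Choosing first $L$ large and then $\ell$ small gives $M\gtrsim\ell^2$. The theorem follows with $\ell=c\ep^{2/5}$.
\end{proof}

\section{Traveling waves}\label{sec5}

We perturb the relation $\omega=\lambda_1\psi$ by a polynomial in order to meet the solvability conditions on $\EE$. Coti Zelati, Elgindi and Widmayer \cite{CEW} used this device to construct steady states near the Kolmogorov flow. The additional ingredient here is a multivalued stream function in the moving frame.

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Step 1: reduction to generic states.} The set of $C^\infty$ limits of traveling waves with nonzero speed is closed. So it suffices to construct the waves for a dense set of $\bo\in\EE$, and to obtain convergence in $C^k$ for each fixed $k$.

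We assume that $A_1,\dots,A_n$ are positive and distinct, and that $\sin\alpha\ne0$ if $n=3$. We also assume that $\bar\psi=\bo/\lambda_1$ is a Morse function with distinct critical values. This last property is generic, because $(e^{\ii\theta_1},e^{\ii\theta_2})$ is an embedding of $\T$ and its height functions belong to $\EE$.

The rank of the image of $H_1(\{\bar\psi\le s\})$ in $H_1(\T)$ grows from $0$ to $2$, by at most one at each critical value. Hence it equals $1$ at some regular value $s_0$. If every component of $\{\bar\psi=s_0\}$ bounded a disc, the complement of the maximal discs would lie in $\{\bar\psi<s_0\}$ or in $\{\bar\psi>s_0\}$. The rank would then be $2$ or $0$. So some component $\mathcal C$ is noncontractible. Let $\bm e\in\Lambda$ be its homology class, which is primitive.

\emph{Step 2: the equation.} For small $r$, the component $U$ of $\{|\bar\psi-s_0|<3r\}$ containing $\mathcal C$ is an annulus foliated by regular level curves. Let $l$ be a linear function on $\R^2$ with $l(\bm e)=0$ and $l(\Lambda)=\mathbb Z$. It has single-valued branches $l_0$ on $U$ and $l_1$ on $\T\setminus\mathcal C$. Changing the sign of $l$ if necessary, we arrange that
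\[
l_1=l_0\ \text{ on }U\cap\{\bar\psi<s_0\},\qquad l_1=l_0+1\ \text{ on }U\cap\{\bar\psi>s_0\}.
\]
Let $H$ be smooth, with $H(s)=0$ for $s\le s_0-r$ and $H(s)=1$ for $s\ge s_0+r$. For $b=(b_0,\dots,b_5)$ put $F_b(s)=\lambda_1s+\sum_{j=1}^5b_js^j$. For $\psi$ near $\bar\psi$ and small $a\in\R$, define
\[
\Omega(\psi,b,a)=
\begin{cases}
F_b(\psi+al_1)&\text{on }\T\setminus U,\\
F_b\big(\Psi+aH(\Psi)\big)+b_0H'(\Psi),\quad\Psi=\psi+al_0,&\text{on }U.
\end{cases}
\]
The two formulas agree where $\bm x\in U$ and $|\bar\psi-s_0|>2r$. Thus $\Omega$ is well defined on $\T$, and locally it is a smooth function of $\psi+al$. We solve
\begin{equation}\label{tw}
-\Delta\psi-\Omega(\psi,b,a)-\mu\,\partial_{\bm e}\bar\psi=0
\end{equation}
for $(\psi,b,\mu)\in C^{k+2,1/2}(\T)\times\R^6\times\R$. The left side is a $C^1$ map into $C^{k,1/2}(\T)$. It vanishes at $(\bar\psi,0,0)$ when $a=0$.

\emph{Step 3: the linearization is onto.} The range of $-\Delta-\lambda_1$ is $\EE^\perp$. So we must show that $\phi\in\EE$ vanishes if it is orthogonal to
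\[
\bar\psi,\ \bar\psi^2,\dots,\bar\psi^5,\qquad H'(\bar\psi)\bm 1_U,\qquad\partial_{\bm e}\bar\psi.
\]
By \eqref{mom}, orthogonality to the powers implies that $e_1,e_2,e_3,P$ are stationary at $\bar\psi$ in the direction $\phi$. By our genericity assumptions, the amplitudes and $\alpha$ are then stationary too. Hence $\phi=\partial_{\bm p}\bar\psi$ for some $\bm p\in\R^2$. Next, by the divergence theorem,
\[
0=\int_UH'(\bar\psi)\,\partial_{\bm p}\bar\psi\dd\bm x=\pm\det(\bm p,\bm e).
\]
So $\phi$ is a multiple of $\partial_{\bm e}\bar\psi$, and the last condition gives $\phi=0$.

The linearization also has finite-dimensional kernel. The implicit function theorem therefore gives solutions $(\psi,b,\mu)$ of \eqref{tw} for all small $a$, and they tend to $(\bar\psi,0,0)$ as $a\to0$. They are smooth by elliptic regularity.

\emph{Step 4: the multiplier vanishes.} The one-form $\varpi=\Omega\,\mathrm d(\psi+al)$ is closed on $\T$ and exact on $U$. For a closed form, the mean of $\varpi(\bm e)$ equals the period over the class $\bm e$. Since $l(\bm e)=0$,
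\[
\av{\Omega\,\partial_{\bm e}\psi}=\av{\varpi(\bm e)}=\oint_{\mathcal C}\varpi=0.
\]
Also $\av{\Delta\psi\,\partial_{\bm e}\psi}=0$. Multiplying \eqref{tw} by $\partial_{\bm e}\psi$ thus gives $\mu\av{\partial_{\bm e}\bar\psi\,\partial_{\bm e}\psi}=0$. As $\partial_{\bm e}\bar\psi\not\equiv0$, we get $\mu=0$ for small $a$.

Now $\omega=-\Delta\psi=\Omega$ has mean zero and satisfies $\nabla^\perp(\psi+al)\cdot\nabla\omega=0$. Therefore $\omega(\bm x-\bm ct)$ solves \eqref{euler} with $\bm c=-a\nabla^\perp l$, which is nonzero for $a\ne0$. Moreover $\omega\to\bo$ in $C^k$ as $a\to0$.

\emph{Step 5: instability.} Let $\bo$ be any nonzero first eigenstate that is not a shear, and let $\omega_i,\bm c_i$ be as above. Since $\bm k_1$ and $\bm k_2$ are independent, $\bm k_j\cdot\bm c_i\neq0$ for some $j\in\{1,2\}$. At time $t_i=\pi/|\bm k_j\cdot\bm c_i|$, the Fourier coefficient of the wave at $\bm k_j$ has changed sign. Hence
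\[
\|\omega_i(\cdot-\bm c_it_i)-\bo\|_1\ge\min\{A_1,A_2\}-o(1).\qedhere
\]
\end{proof}

\appendix

\section{Critical points of degenerate eigenstates}\label{app}

\begin{proof}[Proof of Lemma \ref{lemR}]
Put $A=A_1$. Replacing $\theta$ by $-\theta$ if necessary, assume that $\sin\alpha\le0$. Write $\theta_1=y_1+y_2$ and $\theta_2=y_1-y_2$, so that $(y_1,y_2)$ and $(y_1+\pi,y_2+\pi)$ are the same point. For $v=\cos\theta_1-\cos\theta_2$,
\begin{equation}\label{fact}
\bo-s_0=2\cos y_1\,\big(A\cos y_2+A_3\cos(y_1-\alpha)\big),\qquad v=-2\sin y_1\sin y_2.
\end{equation}

(i) Near a point with $\cos y_1\ne0$, take $Y=(\partial_{y_2}\bo)\partial_{y_2}$. Then $\varrho=4A^2\cos^2y_1\sin^2y_2$, and \eqref{chart} holds with $q=\frac12$. So all such points are tame.

On the circle $y_1=\pi/2$, the critical points are given by $\cos y_2=\beta$. There are none if $\beta>1$. If $\beta<1$ there are two. At each of them the zero sets of the two factors in \eqref{fact} cross transversally. They are thus Morse saddles, and $v\ne0$ there.

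If $\beta=1$ there is one. In the coordinates $x=y_1-\pi/2$, $y=y_2$, we have $v=-2\cos x\sin y$ and
\[
\begin{aligned}
\bo-s_0&=2\sin x\,\big(A_3\cos\alpha\sin x+A\cos x-A\cos y\big)\\
&=2A_3\cos\alpha\,x^2+Ax(y^2-x^2)+O\big(x^4+|x|y^4\big).
\end{aligned}
\]
In (R2), $\cos\alpha\ne0$. Completing the square in $2A_3\cos\alpha\,x^2+Axy^2$ and rescaling gives $\pm(x^2-y^4)$, with $v_0$ a nonzero multiple of $y$. In (R3), $\cos\alpha=0$, and a linear change of variables turns $Ax(y^2-x^2)$ into $x^3-3xy^2$.

(ii) Suppose that $A_3\ne A$. The second factor in \eqref{fact} has no critical point on its zero set. So the only critical points on the level $s_0$ are those found in (i). The space $N_R$ is spanned by the function $v$ of (i), and $\sin\theta_3$ vanishes at $y_1=\pi/2$. This proves the claim, since $N_C=0$ in (R2).

Suppose that $A_3=A$. Then
\[
\bo-s_0=4A\prod_{j=1}^3\cos\frac{\alpha-\vartheta_j}2,
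\]
so the level consists of the three circles $\vartheta_j=\alpha+\pi$. Let $v_R=\sum t_j\cos\vartheta_j$.

In (R1) we have $\cos\alpha\ne0$, and the circles cross pairwise in three Morse saddles. At the saddle lying off the $j$th circle, $\vartheta_j=-\alpha$ and $v_R=2t_j\cos\alpha$. If (C) also holds, all $\vartheta_i$ are multiples of $\pi$ at the saddles, so $v_C$ vanishes there.

In (R3), $N_C=0$ and the three circles meet in one point. There $v_R=0$ and $\mathrm dv_R=\pm\sum t_j\,\mathrm d\vartheta_j$. This differential is nonzero for $t\ne0$, because $\sum t_j=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Changing the sign of $\bo$ and translating by $(\pi,\pi)$ if necessary, we have $\bo=\sum A_j\cos\theta_j$. The function $v=\sin\theta_3$ vanishes at the four half-periods $\theta_1,\theta_2\in\{0,\pi\}$. If $A_3=0$, these are the only critical points and they are nondegenerate. So all points are tame.

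Let $A_3>0$, and put $L_1=A_2A_3$, $L_2=A_1A_3$, $L_3=A_1A_2$. Then
\[
2A_1A_2A_3\,\bo+\sum_jL_j^2=|S|^2,\qquad S=L_3+L_1e^{\ii\theta_2}+L_2e^{-\ii\theta_1}.
\]
At a critical point with $S\ne0$, the three terms of $S$ are parallel to $S$, so the point is a half-period. The Hessian determinant of $\bo$ at a half-period equals $\sum L_j\cos\theta_j=\pm S$. Such points are therefore tame. It remains to examine the zeros of $S$, which are global minima of $\bo$.

If $\gamma>1$, there are no zeros. If $\gamma<1$, there are two, exchanged by $\theta\mapsto-\theta$. At each of them the terms of $S$ form a nondegenerate triangle. Hence $\mathrm dS$ is invertible and $\sin\theta_3\neq0$.

If $\gamma=1$, there is one zero, and it is a half-period. Let $a,b$ be the deviations of $\theta_2,-\theta_1$ from it. Then $S=L_3+l_1e^{\ii a}+l_2e^{\ii b}$, where $l_j=\pm L_j$ and $l_1+l_2=-L_3$. In the coordinates $x=l_1a+l_2b$ and $y=a-b$,
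\[
\im S=x+O(|x|^3+|y|^3),\qquad\re S=\frac{x^2+l_1l_2y^2}{2L_3}+O(x^4+y^4).
\]
Thus $|S|^2=x^2+(L_1L_2/2L_3)^2y^4$ up to terms of higher weight, and $v=\pm\sin y$.

Finally, suppose that $A_1=A_2$. Then $S=0$ forces $\sin\theta_1=\sin\theta_2$ and $\cos\theta_1+\cos\theta_2\ne0$, hence $\cos\theta_1=\cos\theta_2$. If all three amplitudes are equal, then by symmetry all three cosines are equal. So the elements of $N_R$ vanish at the zeros of $S$. Being even functions, they also have zero gradient at every half-period.
\end{proof}

\end{document}
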